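\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Alpha}{\boldsymbol{\alpha}}

\title[Biholomorphism rigidity via Stokes' theorem]{Biholomorphism rigidity for transport twistor spaces via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the biholomorphism rigidity theorems of Bohr, Monard and Paternain for simple and Anosov surfaces. The proof applies to every surface with a strictly convex boundary point and to every closed surface of genus at least two.
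\end{abstract}

\maketitle

\section{Introduction}

The transport twistor space of an oriented Riemannian surface $(M,g)$, introduced by Bohr and Paternain \cite{BoPa23}, is the unit disc bundle
\[
Z=\{(x,v)\in TM: |v|\le 1\}
\]
with a complex structure that degenerates on the unit circle bundle $SM$, in the direction of the geodesic flow. A \emph{biholomorphism} $\Phi\colon Z_1\to Z_2$ between two such spaces is a diffeomorphism, smooth up to the boundary, that is holomorphic in the interior. All surfaces in this note are smooth, connected and oriented, and they may have a boundary.

Let $c\in\R\setminus\{0\}$ and let $\varphi\colon M_1\to M_2$ be an orientation preserving diffeomorphism with $\varphi^*g_2=c^2g_1$. Then
\begin{equation}\label{standard}
\Phi(x,v)=\big(\varphi(x),\,c^{-1}d\varphi_x(v)\big)
\end{equation}
is a biholomorphism, and we call biholomorphisms of this form \emph{standard}. For $c=1$ this is the lift $\varphi_\sharp$ of an isometry. For $c=-1$ it is $\varphi_\sharp\circ a$, where $a(x,v)=(x,-v)$ is the antipodal map. Not every biholomorphism is standard. As observed in \cite{BMP}, over the Euclidean plane and over flat tori one also has the maps
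\begin{equation}\label{exotic}
(z,w)\mapsto\Big(z+\frac{isw}{1+|w|^2},\,w\Big),\qquad s\in\R,
\end{equation}
where $z$ is the base point and $w$ the tangent vector.

Bohr, Monard and Paternain \cite{BMP} showed that there are no such examples over \emph{simple} surfaces (compact and non-trapping, with strictly convex boundary and without conjugate points) or over \emph{Anosov} surfaces (closed, with Anosov geodesic flow). We prove both results by one argument, which needs weaker hypotheses.

\begin{theorem}\label{thm:boundary}
Suppose that $\partial M_1$ is strictly convex at one point at least. Then every biholomorphism $\Phi\colon Z_1\to Z_2$ is standard.
\end{theorem}

\begin{theorem}\label{thm:closed}
Suppose that $M_1$ and $M_2$ are closed and have genus at least two. Then every biholomorphism $\Phi\colon Z_1\to Z_2$ is standard.
\end{theorem}

\begin{corollary}[Theorems 1 and 2 in \cite{BMP}]\label{cor}
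Let $g_1,g_2$ be metrics on $M$ that are either both simple, with equal boundary length, or both Anosov, with equal area. Then every biholomorphism $Z_1\to Z_2$ equals $\varphi_\sharp$ or $\varphi_\sharp\circ a$ for some orientation preserving isometry $\varphi\colon(M,g_1)\to(M,g_2)$.
\end{corollary}

Indeed, the fundamental group of an Anosov surface has exponential growth \cite{Kli74}, so its genus is at least two. Thus one of the two theorems applies, and equality of the lengths or areas gives $c=\pm1$ in \eqref{standard}.

The proof is built on a complex $1$-form $\lambda$, which extends twice the contact form of $SM$ to $Z$ and has a pole along the zero section. There are three steps:
\begin{itemize}[itemsep=3pt]
\item On a holomorphic disc with boundary in $SM$, the form $\lambda$ is closed, it is real along the boundary, and $i\lambda\wedge\bar\lambda\ge0$. If it has no pole on the disc, then Stokes' theorem forces the disc into a fibre.
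\item It follows that $\Phi$ is standard as soon as it preserves the zero section and $\Phi^*\lambda_2$ has integral zero over one circle $S_xM_1$.
\item These two conditions are checked with short geodesic chords for Theorem \ref{thm:boundary}, and with the inequality $\chi(M)<0$ for Theorem \ref{thm:closed}.
\end{itemize}

\subsection{Relationship to earlier work}
The only earlier proof of Corollary \ref{cor} that we know of is the one in \cite{BMP}. For simple surfaces it uses extension theorems going back to Pestov and Uhlmann \cite{PeUh05}, a boundary determination result for thermostats, and scattering rigidity within a conformal class. For Anosov surfaces it uses thermodynamic formalism and marked length spectrum rigidity \cite{GLP}. Both cases also need an identity principle along $SM$, which comes from the degenerate Newlander--Nirenberg theorem of \cite{BMP26}. None of these results is used here. Beyond the definition of $Z$ we need only textbook facts, chiefly Stokes' theorem and, for closed surfaces, positivity of intersections of complex curves.

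Two ideas are taken from \cite{BMP}. One is to prove that $\Phi$ is odd over $\partial M$ by following a geodesic chord in both directions. The other is to compare the two contact forms through a closed $1$-form.

The $2$-form $d\lambda$ is the counterpart on $Z$ of the meromorphic $2$-forms that define the Lagrangian condition in the work of LeBrun and Mason on Zoll metrics \cite{LeMa02,LeMa10} and of Bohr and Paternain on Zoll magnetic systems \cite{BoPa26}, and we claim no novelty for it. The paper \cite{BoPa26} also treats biholomorphisms that are assumed to preserve fibres, and it distinguishes families of holomorphic discs by their tangent lines along the zero section. The residue in Proposition \ref{prop:disc} measures the same degree of freedom. A uniqueness theorem for disc families in the Zoll setting is due to Rochon \cite{Roc11}. The proof of Proposition \ref{prop:disc}, which is our main step, is modelled on the familiar argument that an exact Lagrangian bounds no non-constant holomorphic disc (cf.~\cite{Gro85}).

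\subsection*{Organisation of the article}
Section \ref{sec:prelim} describes $Z$ in coordinates and introduces $\lambda$. Section \ref{sec:general} contains the part of the argument that holds on all surfaces. Theorems \ref{thm:boundary} and \ref{thm:closed} are deduced from it in Sections \ref{sec:boundary} and \ref{sec:closed}.

\section{Preliminaries}\label{sec:prelim}

We write $\pi\colon Z\to M$ for the projection and $Z_x$ for its fibres, and we identify $M$ with the zero section. The geodesic vector field on $SM$ is $X$ and the canonical contact form is $\Alpha=\langle v,d\pi(\cdot)\rangle$. The closed unit disc in $\C$ is $\DD$.

\subsection{Transport twistor space}
Let $z$ be a local holomorphic coordinate on $M$, so that $g=\rho|dz|^2$ with $\rho>0$, and put $w=dz(v)$. Then $(z,w)$ are smooth coordinates on $Z$ and $|v|^2=\rho|w|^2$. The $(0,1)$-bundle $\D\subset T_\C Z$ of transport twistor space is spanned by
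\[
\partial_{\bar w}\qquad\text{and}\qquad L=\partial_{\bar z}+\rho w^2\partial_z-\rho_zw^3\partial_w.
\]
This is the structure of \cite[Section 4]{BoPa23}.\footnote{With $\rho=e^{2\sigma}$ and the fibre coordinate $\mu=e^\sigma w$, the same bundle is spanned by $\partial_{\bar\mu}$ and $\mu^2\partial_z+\partial_{\bar z}+(\mu^2\sigma_z-\sigma_{\bar z})(\bar\mu\partial_{\bar\mu}-\mu\partial_\mu)$.} It makes the interior $Z^\circ$ a complex surface. The annihilator of $\D$ has the frame
\begin{equation}\label{coframe}
\theta=dz-\rho w^2\,d\bar z,\qquad \eta=dw+\frac{\rho_z}{\rho}\,w\,dz.
\end{equation}

A real tangent vector lies in $\ker\eta$ exactly if it is horizontal for the Levi-Civita connection. A non-zero horizontal vector lies in $\ker\theta$ exactly if $|v|=1$ and its projection is a real multiple of $v$. Hence $\D$ contains non-zero real vectors only along $SM$, where they are the multiples of $X$. A biholomorphism satisfies $d\Phi(\D_1)=\D_2$ on all of $Z_1$ by continuity, and therefore
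\begin{equation}\label{orbit}
\Phi(SM_1)=SM_2\qquad\text{and}\qquad d\Phi(\R X_1)=\R X_2.
\end{equation}

\subsection{Holomorphic curves}
A smooth map $u\colon\Sigma\to Z$ from a Riemann surface is \emph{holomorphic} if $du(T^{0,1}\Sigma)\subset\D$. If $\zeta$ is a holomorphic coordinate on $\Sigma$ and $u=(z(\zeta),w(\zeta))$, then by \eqref{coframe} this means
\begin{equation}\label{CR}
z_{\bar\zeta}=\rho w^2\,\overline{z_\zeta},\qquad w_{\bar\zeta}=-\frac{\rho_z}{\rho}\,w\,z_{\bar\zeta}.
\end{equation}
In particular, the fibres and the zero section are holomorphic curves, with their usual complex structures. Let $\omega=\frac i2\rho\,dz\wedge d\bar z$ be the area form of $M$, pulled back to $Z$.

\begin{lemma}\label{lem:positive}
Let $\Sigma$ be connected and $u\colon\Sigma\to Z\setminus SM$ holomorphic. Then $u^*\omega\ge0$. If $u^*\omega\equiv0$, then $u(\Sigma)$ lies in a fibre.
\end{lemma}

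\begin{proof}
By \eqref{CR} we have $|z_{\bar\zeta}|=|v|^2|z_\zeta|$. The Jacobian of $\zeta\mapsto z$ is thus $(1-|v|^4)|z_\zeta|^2$, which is non-negative and vanishes only where $z_\zeta=z_{\bar\zeta}=0$.
\end{proof}

\subsection{An extension of the contact form}
On $Z\setminus M$ define
\[
\lambda=\frac{dz}{w}+\rho w\,d\bar z.
\]
Let $Y$ be a real tangent vector at $(x,v)$ and write $d\pi(Y)=q\cdot v$ with $q\in\C$. Then $\lambda(Y)=q+|v|^2\bar q$, so $\lambda$ does not depend on the coordinate $z$.

\begin{lemma}\label{lem:lambda}
The form $\lambda$ satisfies:
\begin{enumerate}[label=\rm(\roman*),itemsep=2pt]
\item\label{l1} $\lambda=2\Alpha$ on $SM$;
\item\label{l2} $w^2\,d\lambda=\theta\wedge\eta$, and hence $\iota_Yd\lambda=0$ for all $Y\in\D$;
\item\label{l3} $\frac i2\,\lambda\wedge\bar\lambda=(|v|^{-2}-|v|^2)\,\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|v|=1$, then $q+\bar q=2\langle v,d\pi(Y)\rangle$, which is \ref{l1}. Both sides of the identity in \ref{l2} equal
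\[
dz\wedge dw+\rho w^2\,dw\wedge d\bar z+\rho_zw^3\,dz\wedge d\bar z.
\]
Finally, $\lambda\wedge\bar\lambda=(|w|^{-2}-\rho^2|w|^2)\,dz\wedge d\bar z$, which is \ref{l3}.
\end{proof}

\section{Rigidity on general surfaces}\label{sec:general}

In this section the surfaces and their metrics are arbitrary.

\subsection{Discs with vanishing period}
We first characterise the fibres among holomorphic discs.

\begin{proposition}\label{prop:disc}
Let $u\colon\DD\to Z$ be holomorphic and smooth up to the boundary, with $u^{-1}(SM)=\partial\DD$. Suppose that $u$ meets the zero section only at $\zeta=0$, and does so transversally. If $\int_{\partial\DD}u^*\lambda=0$, then $u(\DD)$ lies in a fibre.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:lambda}\ref{l2}, the form $u^*\lambda$ is closed on $\DD\setminus\{0\}$. Its period vanishes, so $u^*\lambda=d\tau$ for a smooth function $\tau\colon\DD\setminus\{0\}\to\C$. By Lemma \ref{lem:lambda}\ref{l1} we may choose $\tau$ to be real on $\partial\DD$.

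Since $w(0)=0$, equation \eqref{CR} gives $z_{\bar\zeta}(0)=w_{\bar\zeta}(0)=0$, and transversality gives $w_\zeta(0)\ne0$. Thus, as $\zeta\to0$,
\[
d\tau=\frac{z_\zeta(0)}{w_\zeta(0)}\,\frac{d\zeta}{\zeta}+O(1).
\]
Integrating over small circles shows that the residue $z_\zeta(0)/w_\zeta(0)$ is zero. Hence $d\tau$ is bounded, and so is $\tau$. By Lemma \ref{lem:lambda}\ref{l3} and Stokes' theorem,
\[
\int_{\varepsilon\le|\zeta|\le1}u^*\big((|v|^{-2}-|v|^2)\,\omega\big)
=\frac i2\int_{|\zeta|=1}\tau\,d\bar\tau-\frac i2\int_{|\zeta|=\varepsilon}\tau\,d\bar\tau.
\]
The first integral on the right vanishes because $\tau$ is real on $\partial\DD$, and the second is $O(\varepsilon)$. The integrand on the left is non-negative by Lemma \ref{lem:positive}. Letting $\varepsilon\to0$ we obtain $u^*\omega\equiv0$, and the same lemma shows that $u(\DD)$ lies in a fibre.
\end{proof}

\subsection{Biholomorphisms preserving the zero section}

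\begin{proposition}\label{prop:closedform}
Let $\Phi\colon Z_1\to Z_2$ be a biholomorphism with $\Phi(M_1)=M_2$. Then there is a constant $c\in\R\setminus\{0\}$ such that
\[
\xi=\Phi^*\lambda_2-c\lambda_1
\]
is a closed $1$-form on $Z_1\setminus M_1$.
\end{proposition}

\begin{proof}
Since $\Phi^*$ maps the annihilator of $\D_2$ onto that of $\D_1$, we have locally $\Phi^*(\theta_2\wedge\eta_2)=h\,\theta_1\wedge\eta_1$, with $h$ smooth and nowhere zero. By Lemma \ref{lem:lambda}\ref{l2} there is thus a smooth, nowhere vanishing function $f$ on $Z_1\setminus M_1$ with
\[
\Phi^*d\lambda_2=f\,d\lambda_1,\qquad\text{locally given by}\quad f=h\,\Big(\frac{w_1}{w_2\circ\Phi}\Big)^2.
\]
As $\Phi$ is a diffeomorphism with $\Phi(M_1)=M_2$, the last quotient is bounded near each point of $M_1$. On $SM_1$ we have $\Phi^*d\Alpha_2=f\,d\Alpha_1$, so $f$ is real there. Moreover $df\wedge d\lambda_1=0$, and contracting with $Y\in\D_1$ gives $Yf=0$.

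On each fibre, $f$ is therefore a holomorphic function with a removable singularity at the origin and real boundary values. Hence it is a real constant on each fibre. The equation $Lf=0$ now reads $f_{\bar z}+\rho_1w^2f_z=0$ for all $w$, so $f$ equals a constant $c$.
\end{proof}

\subsection{A criterion for rigidity}

\begin{proposition}\label{prop:criterion}
Let $\Phi\colon Z_1\to Z_2$ be a biholomorphism such that
\begin{enumerate}[label=\rm(\roman*),itemsep=2pt]
\item\label{c1} $\Phi(M_1)=M_2$;
\item\label{c2} $\int_{S_xM_1}\Phi^*\lambda_2=0$ for some $x\in M_1$.
\end{enumerate}
Then $\Phi$ is standard.
\end{proposition}

\begin{proof}
Let $c$ and $\xi$ be as in Proposition \ref{prop:closedform}. Since $\lambda_1$ vanishes on vertical vectors,
\begin{equation}\label{period}
\int_{S_xM_1}\Phi^*\lambda_2=\int_{S_xM_1}\xi.
\end{equation}
As $\xi$ is closed, \ref{c2} holds for every $x$. By \eqref{orbit} and \ref{c1}, Proposition \ref{prop:disc} applies to the restriction of $\Phi$ to any fibre. Hence $\Phi$ maps fibres into fibres.

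The diffeomorphism $\varphi=\Phi|_{M_1}\colon M_1\to M_2$ is holomorphic, because the zero sections are holomorphic curves. In coordinates we can now write $\Phi(z,w)=(\varphi(z),W(z,w))$ with $W(z,0)=0$. With $\rho_2$ evaluated at $\varphi(z)$, we get
\[
\xi=\Big(\frac{\varphi'}{W}-\frac cw\Big)dz+\big(\rho_2\overline{\varphi'}\,W-c\rho_1w\big)d\bar z.
\]
Since $\xi$ is closed, both coefficients are constant along the fibres. The second one tends to zero as $w\to0$, so it vanishes, and $W$ is linear in $w$. The first one is then a multiple of $1/w$ on each fibre, so it vanishes too. Thus $W=c^{-1}\varphi'w$ and $\rho_2|\varphi'|^2=c^2\rho_1$, as required.
\end{proof}

\begin{remark}
Condition \ref{c2} cannot be omitted. The map \eqref{exotic} preserves the zero section, and its period \eqref{period} equals $-2\pi s$.
\end{remark}

\section{Biholomorphism rigidity for surfaces with boundary}\label{sec:boundary}

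We will show that $\Phi$ commutes with the antipodal map. For this we recall an elementary form of \emph{boundary uniqueness}. Let $F$ be holomorphic on one side of a smooth real hypersurface in $\C^n$, smooth up to the hypersurface and zero on it. Then $F$ vanishes near the hypersurface. Indeed, at points of the hypersurface $dF$ is complex linear and vanishes on a real hyperplane, so $dF=0$ there. The extension of $F$ by zero is thus $C^1$ and holomorphic, and the identity theorem applies.

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
\emph{Step 1 (Boundary fibres).} Let $x\in\partial M_1$. By \eqref{orbit}, $\Phi$ maps the open disc $Z_{1,x}\setminus SM_1$ into $\partial Z_2\setminus SM_2$. This set projects to the curve $\partial M_2$, so $\omega_2$ pulls back to zero on the disc. By Lemma \ref{lem:positive}, $\Phi$ maps $Z_{1,x}$ into a single fibre $Z_{2,b(x)}$. By \eqref{CR}, this map of discs is holomorphic in the usual sense.

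\smallskip\noindent
\emph{Step 2 (Short chords).} This is a local version of the oddness argument in \cite[Section 4.2]{BMP}. Let $\partial M_1$ be strictly convex at $x_0$, that is, let its second fundamental form be positive there. Let $v_0$ be a unit vector tangent to $\partial M_1$ at $x_0$. Let $U\subset\partial SM_1$ be the non-empty open set of strictly inward pointing vectors in a small neighbourhood of $(x_0,v_0)$. By strict convexity, the geodesic $\gamma$ starting at $(x,v)\in U$ returns to the boundary at a point $y$, and its length $\ell$ tends to zero as $(x,v)\to(x_0,v_0)$.

By \eqref{orbit}, $\Phi$ maps the two curves $(\gamma,\dot\gamma)$ and $(\gamma,-\dot\gamma)$ to orbit segments of the geodesic flow of $g_2$. By Step 1, both images project to geodesic segments joining $b(x)$ and $b(y)$. These have length $O(\ell)$, since $d\Phi$ is locally bounded. Short geodesics near $b(x_0)$ are determined by their end points, so after shrinking the neighbourhood the two segments coincide. Then $\Phi(x,v)$ and $\Phi(x,-v)$ are distinct unit vectors tangent to the same segment at $b(x)$, and therefore
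\begin{equation}\label{odd}
\Phi(x,v)+\Phi(x,-v)=0\quad\text{in } T_{b(x)}M_2,\qquad (x,v)\in U.
\end{equation}

\smallskip\noindent
\emph{Step 3 (Continuation).} Let $x$ lie in the open set $I=\pi(U)\subset\partial M_1$. The left hand side of \eqref{odd} is a holomorphic function of $v\in Z_{1,x}$ that vanishes on a boundary arc, so it vanishes identically. Hence the automorphism $\Psi=\Phi^{-1}\circ a\circ\Phi\circ a$ of $Z_1$ fixes $\pi^{-1}(I)$ pointwise.

Extend $(M_1,g_1)$ slightly across its boundary. For $x\in I$, the point $(x,0)$ is then interior to the larger twistor space, so there is a holomorphic chart $\kappa$ around it. Boundary uniqueness, applied to the components of $\kappa\circ\Psi-\kappa$ along the hypersurface $\pi^{-1}(I)$, shows that $\Psi$ is the identity on a non-empty open subset of $Z_1^\circ$. As $Z_1^\circ$ is connected and dense, $\Psi$ is the identity on $Z_1$. That is, $\Phi\circ a=a\circ\Phi$.

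\smallskip\noindent
\emph{Step 4 (Conclusion).} The zero section is the fixed point set of $a$, so $\Phi(M_1)=M_2$. Since $a^*\lambda_2=-\lambda_2$, we also have $a^*\Phi^*\lambda_2=-\Phi^*\lambda_2$. But $a$ acts on the circle $S_xM_1$ as a rotation, so the integral of $\Phi^*\lambda_2$ over this circle equals its own negative. By Proposition \ref{prop:criterion}, $\Phi$ is standard.
\end{proof}

\section{Biholomorphism rigidity for closed surfaces}\label{sec:closed}

Here both conditions of Proposition \ref{prop:criterion} hold for topological reasons. We use that two distinct compact, connected, smooth complex curves in a complex surface have non-negative intersection number \cite[Chapter 0, Section 4]{GH78}.

\begin{proof}[Proof of Theorem \ref{thm:closed}]
\emph{Step 1 (Zero section).} The image $C=\Phi(M_1)$ is a compact, connected, smooth complex curve in $Z_2^\circ$. The map $\pi\circ\Phi|_{M_1}\colon M_1\to M_2$ is a homotopy equivalence, so it has degree $\pm1$, and by Lemma \ref{lem:positive} the degree is $+1$. Thus $C$ is homologous to $M_2$. The normal bundle of the zero section is $TM_2$, so
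\[
C\cdot M_2=M_2\cdot M_2=\chi(M_2)<0.
\]
It follows that $C=M_2$.

\smallskip\noindent
\emph{Step 2 (Period).} Choose a unit vector field on the complement of an open disc in $M_1$. Its graph is a surface in $SM_1$ whose boundary is homologous to $\pm\chi(M_1)$ times a fibre, by the Poincar\'e--Hopf theorem. Applying Stokes' theorem to the closed form $\xi$ of Proposition \ref{prop:closedform} gives
\[
\chi(M_1)\int_{S_xM_1}\xi=0.
\]
Since $\chi(M_1)\ne0$, the period \eqref{period} vanishes. By Proposition \ref{prop:criterion}, $\Phi$ is standard.
\end{proof}

\end{document}
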